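# A short proof of the Luo–Ntalampekos uniformization theorem for Julia sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Ntalampekos characterized the geometrically finite rational maps whose Fatou components can all be made round by one quasiconformal map. We give a short proof of the full theorem, including uniqueness, from classical results alone. It contains a short proof of the part of Ntalampekos's theorem on Schottky sets that is needed for this purpose.

## 1. Introduction

Let $f$ be a rational map of degree at least 2, with Julia set $J$. It is *geometrically finite* if every critical point in $J$ has a finite orbit. The *multiplicity* of a parabolic periodic point is its multiplicity as a fixed point of an iterate that has derivative 1 there. A *disk* is an open round disk in $\widehat{\mathbb C}$, and "qc" means quasiconformal.

**Theorem 1** (Luo–Ntalampekos [LN3, Theorem 1.1]). *Let $f$ be geometrically finite, with $J$ homeomorphic to neither $\mathbb S^1$ nor $\mathbb S^2$. There is a qc homeomorphism $g$ of $\widehat{\mathbb C}$ that maps every Fatou component onto a disk if and only if the following conditions hold.*

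1. *Every Fatou component is a Jordan domain.*
2. *Every parabolic point has multiplicity 3.*
3. *No parabolic point lies on the boundary of a periodic Fatou component other than its immediate basins.*
4. *If the closures of two distinct Fatou components meet, they meet in a single point, which is not critical and is eventually mapped to a parabolic cycle.*

*In this case $g|_J$ is unique up to post-composition with a Möbius transformation.*

**Previous results.** Bonk [B] proved that uniformly relatively separated uniform quasidisks can be made round simultaneously. Bonk, Lyubich and Merenkov [BLM] applied this to subhyperbolic carpet Julia sets. Gasket Julia sets without critical points were treated in [LN2].

The only proof of Theorem 1 that I know is the one in [LN3]. Besides its own arguments, it rests on three recent results:

- the characterization of Schottky sets in [N1], a paper of nearly forty pages;
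- the characterization of tangent quasicircles by a relative hyperbolic metric [N2];
- an extension theorem for conjugacies of piecewise qc circle maps [LN1].

**What is new.** We prove Theorem 1 using only the classical facts in §2. No result of the papers above is assumed. There are four simplifications.

- In passing from pairs of domains to families (§3), we test quasisymmetry on just one boundary curve, by one length–area inequality. The geometric analysis of reflected disks in [N1] is replaced by an observation: a Möbius map close to the identity cannot move a large disk off itself.
- One cut-off lemma (§4) gives all the uniform bounds: for single components, separated pairs and touching pairs.
- Necessity follows from porosity (§5). We need neither a separate proof that contact points are preperiodic nor lifts of germs through critical points.
- We linearize the dynamics in the gap between two touching components (§6). Together with Koebe distortion, this replaces the use of both [N2] and [LN1].

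**Borrowed ideas.** The length–area argument is Schramm's transboundary method [S], as used by Bonk. The reduction to disjoint closures and the reflection in two circles are from [N1]. The proof of Proposition 3 condenses that of Bonk, Kleiner and Merenkov [BKM]. The plan of treating pairs of components and pulling back from a fixed preperiod is from [LN3]. The passage from small to large scales by Koebe distortion is Sullivan's "conformal elevator".

The other results of [LN3], such as its polynomial variants, are not discussed here.

## 2. Classical facts

We write $\mathbb D$ for the unit disk and $\mathbb H^\pm$ for the upper and lower half-planes. A *$K$-quasidisk* is the image of a disk under a $K$-qc homeomorphism of $\widehat{\mathbb C}$.

### Quasiconformal maps

See [A], [AIM] and [LV]. We freely use Koebe's distortion theorem, Carathéodory's extension theorem, the measurable Riemann mapping theorem, and compactness of normalized $K$-qc maps. Points and quasicircles are removable for $K$-qc homeomorphisms. A qc map preserves null sets and is differentiable almost everywhere, with positive Jacobian.

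**(Q1)** A $K$-qc homeomorphism $h$ of $\mathbb C$ is *quasisymmetric*: $|x-y|\le t|x-z|$ implies $|h(x)-h(y)|\le\eta_K(t)|h(x)-h(z)|$. A qc map between plane domains is quasisymmetric on compact sets.

Consequently quasidisks, like disks, are *fat*. If $U$ is a $K$-quasidisk, $z\in\overline U$ and $U\not\subset B(z,r)$, then $U\cap B(z,r)$ contains a disk of radius $c(K)r$. In particular, if $\overline U$ meets both boundary circles of an annulus $\{r<|z-z_0|<r+d\}$, then $U$ covers area at least $c'(K)d^2$ of that annulus.

**(Q2)** (Ahlfors) A Jordan curve in $\mathbb C$ is a quasicircle if and only if any two of its points $x,y$ bound a subarc of diameter at most $C|x-y|$.

**(Q3)** (Beurling–Ahlfors) Suppose an increasing homeomorphism $h$ of $\mathbb R$ satisfies
$$M^{-1}\le\frac{|h(x+t)-h(x)|}{|h(x)-h(x-t)|}\le M\qquad(x\in\mathbb R,\ t>0).\tag{2.1}$$
Then it extends to a $K(M)$-qc homeomorphism of either half-plane.

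**(Q4)** Given finitely many quasidisks with disjoint closures, some qc homeomorphism of $\widehat{\mathbb C}$ maps them onto disks and is conformal outside their closures. This is Koebe's circle domain theorem followed by the extension theorem in [LV, II.8]. No bound on the dilatation is asserted.

### Dynamics

See [M]. Let $f$ be geometrically finite, and let $P$ be the closure of the union of the forward orbits of the critical values. "Component" will mean Fatou component.

**(D1)** Every component is eventually periodic. There are finitely many periodic components, and they are immediate attracting or parabolic basins. Every cycle in $J$ is repelling or parabolic, and an orbit in $J$ that converges to a cycle lands on it. The set $P$ consists of the orbits of the critical values together with the attracting and parabolic cycles. In particular $P\cap J$ is finite.

**(D2)** A parabolic point $p$ of multiplicity $\nu+1$ has $\nu$ attracting and $\nu$ repelling directions, which alternate. Each attracting direction has its own immediate basin. Near $p$, this basin contains any closed sector lying strictly between the adjacent repelling directions. Orbits in the basin approach $p$ tangentially to the attracting direction.

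**(D3)** If an open set $B$ meets $J$, then $f^n(B)\supset J$ for all large $n$.

**(D4)** (Fatou coordinates) Let $F(z)=z+\frac1{2z}+O(z^{-2})$ near $\infty$, and let $\rho$ be large. Then $F$ maps each of the two components $\Delta_\pm\subset\{\pm\operatorname{Re}z>0\}$ of $\{\operatorname{Re}z^2>\rho\}$ into itself, and $F^n\to\infty$ uniformly there. On each of them,
$$\alpha(F(z)^2)=\alpha(z^2)+1$$
for some holomorphic bi-Lipschitz function $\alpha$ on $\{\operatorname{Re}w>\rho\}$, with $\alpha'(w)\to1$ as $\operatorname{Re}w\to\infty$.

To see the estimate on $\alpha'$, use the variable $w=z^2$. The map becomes $w+1+o(1)$, with derivative $1+O(|w|^{-3/2})$, and $\alpha'$ is the product of these derivatives along the orbit.

## 3. From pairs to families

A *$K$-pair* is a pair of disjoint domains that some $K$-qc homeomorphism of $\widehat{\mathbb C}$ maps onto two disks.

**Theorem 2** (Ntalampekos [N1]). *Consider a family of at least three domains, any two of which form a $K$-pair. Then some $K'$-qc homeomorphism of $\widehat{\mathbb C}$ maps all of them onto disks, where $K'$ depends only on $K$.*

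*Proof.* All constants depend only on $K$.

**Step 1: finitely many domains $U_1,\dots,U_N$ with disjoint closures.**

Take a map $\phi$ from (Q4) and put $D_k=\phi(U_k)$. It suffices to show that each $\phi|_{\partial U_k}$ has a $K'$-qc extension $U_k\to D_k$, since these extensions glue with $\phi$ to give the required map.

Take $k=1$. After a $K$-qc change of coordinate in the source and a Möbius change in the target, $U_1=D_1=\mathbb H^-$ and $\phi(\infty)=\infty$. Now $\phi$ is $K$-qc outside the sets $\overline{U_k}$, and any two of the domains form a $K^2$-pair.

By (Q3), we need only verify (2.1) for $\phi|_{\mathbb R}$. Using real affine maps and the symmetry $z\mapsto-\bar z$, it is enough to assume
$$\phi(-1)=-1,\qquad\phi(0)=0,\qquad\phi(1)=e^L,\qquad L>0,$$
and to bound $L$.

For a closed interval $I\subset[0,L]$ and a disk $B$, let $\ell_I(B)$ be the length of $I\cap\{\log|z|:z\in B\}$. Number the disks so that
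$$\ell:=\ell_{[0,L]}(D_2)=\max_{k\ge2}\ell_{[0,L]}(D_k).$$

*Reflection.* Let $\theta$ be a $K^2$-qc map that makes $U_1$ and $U_2$ round. Then $\phi\circ\theta^{-1}$ maps a closed annulus bounded by two circles onto $A=\widehat{\mathbb C}\setminus(D_1\cup D_2)$. Extend it from this annulus by repeated reflection. The two limit points are removable, so we obtain a qc homeomorphism of the sphere. Precompose it with $\theta$ and call the result $\Phi$. Then $\Phi=\phi$ on $\mathbb R\cup\{\infty\}$.

Let $R_1,R_2$ be the reflections in $\partial D_1,\partial D_2$. Let $B_1,B_2,\dots$ be the images of $D_3,\dots,D_N$ under the group they generate. Put $V_n=\Phi^{-1}(B_n)$ and $V=\bigcup V_n$. The construction gives three properties.

- **(a)** The $V_n$ are disjoint $C$-quasidisks, and the dilatation of $\Phi$ is at most $C$ almost everywhere outside $V$.
- **(b)** $\ell_{[0,L]}(B_n)\le\ell$. Indeed, $B_n$ lies in $D_k$ or $R_1(D_k)$ for some $k\ge2$, and $R_1(z)=\bar z$.
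- **(c)** $R_2R_1(B_n)\cap B_n=\emptyset$, because $R_2R_1$ moves every reflected copy of $A$ to a different copy.

*Length–area.* We claim that every closed interval $I\subset[0,L]$ satisfies
$$|I|\le C_0\Big(1+\sup_n\ell_I(B_n)\Big).\tag{3.1}$$

Write $\ell_n=\ell_I(B_n)$. Let $u(z)$ be the point of $I$ nearest to $\log|z|$, and put $v=u\circ\Phi$. For $1<t<2$, the circle $\Gamma_t=\{|z-1|=t\}$ meets both $[-1,0]$ and $[1,\infty)$, so $v(\Gamma_t)=I$. Also, $v(V_n)$ has length $\ell_n$. For almost every $t$ the function $v$ is absolutely continuous on $\Gamma_t$, and then
$$|I|\le\int_{\Gamma_t\setminus V}|\nabla v|\,ds+\sum_{V_n\cap\Gamma_t\ne\emptyset}\ell_n.$$

Let $d_n$ be the length of $\{t\in(1,2):V_n\cap\Gamma_t\neq\emptyset\}$. Fatness and disjointness give $\sum d_n^2\le C$. Integrating in $t$ and applying Cauchy–Schwarz, we get
$$|I|^2\le C\Big(\int_{\mathbb C\setminus V}|\nabla v|^2+\sum_n\ell_n^2\Big).$$
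By (a), the integral is at most $C\int_{\mathbb C}|\nabla u|^2=2\pi C|I|$.

To bound the sum, give the annulus $\{\log|z|\in I\}$ the metric $|dz|/|z|$, in which its area is $2\pi|I|$. If $\ell_n>0$, cut the interval $u(B_n)$ into $\lceil\ell_n\rceil$ equal parts and apply fatness in each of the corresponding annuli. This shows that $B_n$ covers area at least $c\,\ell_n^2/(1+\ell_n)$. Hence
$$\sum_n\ell_n^2\le C\Big(1+\sup_n\ell_n\Big)|I|,$$
and (3.1) follows.

*Conclusion.* By (3.1) and (b), $L\le C_0(1+\ell)$. It remains to bound $\ell$, and we may assume $\ell\ge3C_0$.

Let $m$ be the midpoint of the interval $[0,L]\cap\{\log|z|:z\in D_2\}$. Let $I$ have midpoint $m$ and length $3C_0$. By (3.1), some $B_n$ has $\ell_I(B_n)\ge1$. Rescale the target by $e^{-m}$. Then this $B_n$ has spherical radius at least some $c>0$. By (c), $R_2R_1$ moves its spherical center by at least $c$.

On the other hand, $D_2\subset\mathbb H^+$, and $\overline{D_2}$ now meets both circles $|z|=e^{\pm\ell/2}$. As $\ell\to\infty$, such disks converge to $\mathbb H^+$, which is the only disk in $\mathbb H^+$ whose closure contains $0$ and $\infty$. Then $R_2R_1$ converges uniformly to the identity in the spherical metric. Therefore $\ell$ is bounded in terms of $c$, which completes Step 1.

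**Step 2: finitely many domains, which may touch.**

Two disjoint disks that leave room for a third domain have at most one common boundary point. So two closures in our family meet in at most one point. No third closure contains that point, because a fat domain does not fit into the cusps between tangent disks.

At each contact point $a$, call the two domains $U_a$ and $V_a$. Let $g_a$ be a $K$-qc map that sends them to bounded disks $U'\subset\{\operatorname{Re}z<0\}$ and $V'\subset\{\operatorname{Re}z>0\}$, tangent at $0$. Choose smooth compactly supported real functions $\chi$ and $\chi_1$ such that:

- $\chi$ has small support and equals 1 near $0$;
- $\chi_1=\chi$ on $U'$, and $\chi_1=1$ near $\overline{V'}$.

For small $\varepsilon>0$, both $\mathrm{id}-\varepsilon\chi$ and $\mathrm{id}-\varepsilon\chi_1$ are 2-qc. The second maps the disks $U'$ and $V'+\varepsilon$ onto $(\mathrm{id}-\varepsilon\chi)(U')$ and $V'$. Thus
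$$\omega_a=g_a^{-1}\circ(\mathrm{id}-\varepsilon\chi)\circ g_a$$
is $2K^2$-qc, and $(\omega_a(U_a),V_a)$ is a $2K$-pair with disjoint closures. We take the supports of the $\omega_a$ so small that they are disjoint and each meets no third closure.

For a member $U$ of the family, let $U^\varepsilon$ be its image under all the $\omega_a$ with $U_a=U$. Consider two members $U,V$. Start from the pair $(U,V)$, or from $(\omega_a(U_a),V_a)$ if they touch at $a$. Applying to both domains the remaining maps $\omega_b$ with $U_b\in\{U,V\}$ produces $U^\varepsilon$ and $V^\varepsilon$. These maps have disjoint supports, so their composition is $2K^2$-qc. Hence $(U^\varepsilon,V^\varepsilon)$ is a $4K^3$-pair with disjoint closures.

Apply Step 1, normalize the resulting maps at three points, and let $\varepsilon\to0$. A subsequential limit is $K'$-qc. It maps each $\partial U$ onto a Jordan curve that is a limit of circles, hence onto a circle.

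**Step 3: infinite families.** Such a family is countable. Exhaust it by finite subfamilies and take a limit in the same way. ∎

**Proposition 3** (Bonk–Kleiner–Merenkov [BKM]). *Consider at least three disjoint disks such that the complement $S$ of their union has area zero. If a qc homeomorphism $h$ of $\widehat{\mathbb C}$ maps each of them onto a disk, then $h$ agrees on $S$ with a Möbius transformation.*

*Proof.* Write $R_D$ for the reflection in $\partial D$. Take a disk $D_1$ of largest spherical radius in the family. Redefine $h$ on $D_1$ as $R_{h(D_1)}\circ h\circ R_{D_1}$, and replace $D_1$ by the images under $R_{D_1}$ of all the other disks. The new map and family satisfy the hypotheses, with the same bound on the dilatation. Repeat this, removing disks $D_1,D_2,\dots$. Any two removed disks are nested or disjoint. The set $R_{D_n}(S)$ lies in $\overline{D_n}$ and misses every later disk.

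The radii of the $D_n$ tend to zero. Otherwise a nested subsequence converges to a disk $D$, and in the limit $R_D(S)\subset\partial D$. This is impossible, since $S$ does not lie in a circle. So every disk that appears is eventually removed, and almost every point lies in arbitrarily small disks $D_n$.

The modified maps subconverge to a qc map $H$ that equals $h$ on $S$ and maps every $D_n$ onto a disk. Rescaling these disks shows that at almost every point the derivative of $H$ maps some disk onto a disk. Thus $H$ is 1-qc, hence Möbius. ∎

## 4. Charts for pairs

By Koebe's theorem, we can fix $0<\delta<1/16$ such that every univalent $\psi:\mathbb D\to\mathbb C$ with $\psi(0)=0$ and $\psi'(0)=1$ satisfies $|\psi'-1|\le1/6$ on $B(0,4\delta)$. Put $D_*=B(i\delta,\delta)$.

A *$K$-chart* for $(U,V)$ is a $K$-qc embedding $\psi:\mathbb D\to\widehat{\mathbb C}$ such that $\psi(D_*)=V$, and $\psi^{-1}(U)$ is either empty or $\mathbb D\cap\mathbb H^-$. We allow $U=\emptyset$.

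**Lemma 4.**

*(a) Suppose $(U,V)$ has a $K$-chart. Then $V$ is a $K'$-quasidisk. If $U$ is a $K$-quasidisk, then $(U,V)$ is a $K'$-pair. Here $K'$ depends only on $K$.*

*(b) Let $V$ be a quasidisk. Suppose that either $\overline U\cap\overline V=\emptyset$, or $(U,V)$ is the image of two tangent disks under a qc map of the sphere. Then $(U,V)$ has a chart with image in any given neighborhood of $\overline V$.*

*Proof.* (a) We prove the second assertion. The first follows by ignoring $U$ throughout.

After post-composing with a $K$-qc map, $U=\mathbb H^-$. Take the Beltrami coefficient of $\psi^{-1}$ on $\psi(\mathbb D)\cap\mathbb H^+$. Extend it by zero to $\mathbb H^+$ and by symmetry to $\mathbb H^-$. Post-composing with a symmetric solution of the Beltrami equation keeps $U=\mathbb H^-$ and makes $\psi$ conformal on $\psi^{-1}(\mathbb H^+)$.

If $\psi^{-1}(U)=\emptyset$, then $\psi$ is now conformal on $\mathbb D$. Otherwise, make it so by redefining it on the lower half-disk by Schwarz reflection. This does not change $\psi(D_*)$. Post-compose with a Möbius map, preserving $\mathbb H^-$ in the second case, so that $\psi(\mathbb D)\subset\mathbb C$, $\psi(0)=0$ and $\psi'(0)=1$.

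Let $\chi$ equal 1 for $|z|\le2\delta$, vanish for $|z|\ge4\delta$, and be linear in $|z|$ in between. Put
$$\Psi=\mathrm{id}+\chi\cdot(\psi-\mathrm{id}).$$
The second term has Lipschitz constant at most $\frac16+\frac{4\delta}{6}\cdot\frac1{2\delta}=\frac12$. So $\Psi$ is a 3-qc homeomorphism of $\mathbb C$, and $\Psi(D_*)=V$.

In the first case, $U$ misses $\psi(\mathbb D)\supset B(0,1/4)$, so $\Psi$ is the identity on $U$. In the second case, $\Psi$ commutes with complex conjugation and preserves $U=\mathbb H^-$. In both cases $\Psi^{-1}$ maps $U$ and $V$ onto disks.

(b) Choose a qc map $\Theta$ of the sphere with $\Theta(D_*)=V$, and with $\Theta(\mathbb H^-)=U$ in the tangent case. On $\mathbb D$, put
$$d(z)=\operatorname{dist}(z,D_*),\qquad s(z)=\big(1-\tfrac14d(z)\big)z.$$
Since $s-\mathrm{id}$ is $\frac12$-Lipschitz, $s$ is a qc embedding of $\mathbb D$ into itself. It preserves arguments and fixes $D_*$ pointwise. Since $d$ is convex and $d(0)=0$, we have $d\circ s\le(1-d/4)d$. So $d\circ s^n\to0$ uniformly, and $\Theta\circ s^n$ is the required chart for large $n$. ∎

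## 5. Necessity and uniqueness

Let $f$ be as in Theorem 1. Both sides of the equivalence imply condition (1), so we assume it from now on.

There are at least three components. Otherwise each would be completely invariant under $f^2$ and would have boundary $J$, so $J$ would be a Jordan curve.

We normalize so that $\infty\in P\setminus J$. Then $J\subset\mathbb C$. On any simply connected domain disjoint from $P$, all branches of $f^{-n}$ are univalent and take values in $\mathbb C$.

**Lemma 5.** *Let $U$ be a component and $x\in\partial U$.*

*(a) If $x$ is not critical, then $f$ maps the germ of $U$ at $x$ onto the germ of $f(U)$ at $f(x)$. Hence distinct components with $x$ on their boundary have distinct images.*

*(b) If $x$ is critical, then $x\in\partial V$ for some component $V\ne U$ with $f(V)=f(U)$.*

*(c) Every preimage of $x$ lies on the boundary of a component.*

*Proof.* In the coordinates given by Riemann maps, $f:\overline U\to\overline{f(U)}$ is a finite Blaschke product. So it is a local homeomorphism at $x$, which gives (a).

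For (b), take an arc in $f(U)$ landing at $f(x)$. It has at least two lifts landing at $x$. Each lies in a component, and only one lies in $U$.

For (c), lift an arc in $U$ landing at $x$. ∎

Call a set $X$ *porous at* $a\in X$ if there are disks disjoint from $X$, with radii $r_n\to0$, at distance $O(r_n)$ from $a$. By (Q1), this property is invariant under qc maps. It also passes to preimages under nonconstant holomorphic maps, since these are locally power maps.

**Lemma 6.** *Suppose the orbit of $a\in J$ contains no critical or parabolic point. Then $J\cup U\cup V$ is porous at $a$, for any components $U,V$.*

*Proof.* We first find a small disk $B=B(b,r)$ with $b\in J$, times $n_k\to\infty$, and univalent branches $h_k:B(b,2r)\to\mathbb C$ of $f^{-n_k}$ with $a\in h_k(B)$. These exist if the orbit of $a$ has a limit point $b\notin P$. Otherwise the orbit accumulates only on the finite set $P\cap J$, so it converges to a cycle. By (D1) it lands on that cycle, which must be repelling. In this case we take $b$ in the cycle and use local inverses along the orbit.

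We have $h_k'(b)\to0$. Otherwise, by Koebe's theorem, infinitely many $f^{n_k}$ would map a fixed neighborhood of $a$ into $B(b,2r)$, contrary to (D3).

By (D3), some $f^n(B)$ meets every component. So $B$ contains three disks lying in distinct components. Their images under $h_k$ also lie in distinct components, so one of these images misses $J\cup U\cup V$. By Koebe's theorem, it contains a disk of radius comparable to $|h_k'(b)|$, at distance $O(|h_k'(b)|)$ from $a$. ∎

**Proof of necessity.** Suppose $g$ exists. The following statements hold for any family of at least three disjoint disks, and hence they hold for the components.

- **(i)** Two closures meet in at most one point, and no point lies in three closures.
- **(ii)** $\overline U$ is porous at each point of $\partial U$.
- **(iii)** For $U\ne V$, the set $\overline U\cup\overline V$ is not porous at a point of $\overline U\cap\overline V$.

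By (i), a parabolic point has at most two immediate basins. If it had only one, (D2) would contradict (ii). So it has exactly two, which is condition (2). Condition (3) now follows from (i).

Suppose a critical point $x$ lies on some $\partial U$, and take $V$ from Lemma 5(b). The set $\overline U\cup\overline V$ lies in $f^{-1}(\overline{f(U)})$, which is porous at $x$ by (ii). This contradicts (iii). So no critical point lies on the boundary of a component.

In particular, if $U\neq V$, the orbit of a point $a\in\overline U\cap\overline V$ contains no critical point. By Lemma 6 and (iii), it must contain a parabolic point. Together with (i), this proves condition (4). ∎

**Proof of uniqueness.** Lemma 6 applies at all but countably many points of $J$. By the Lebesgue density theorem, $J$ has area zero. Given two uniformizing maps $g_1,g_2$, apply Proposition 3 to $g_2\circ g_1^{-1}$ and $S=g_1(J)$. ∎

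## 6. Sufficiency

Assume conditions (1)–(4). By Theorem 2, it suffices to find $K$ such that any two components form a $K$-pair.

### Step 1. Reductions

By condition (4) and Lemma 5(b), no critical point lies on the boundary of a component. So the hypotheses pass to iterates. We may therefore assume that all periodic components are fixed, and that all parabolic points are fixed with multiplier 1.

Suppose $U$ and $V$ touch at $a$. For large $k$, the point $p=f^k(a)$ is parabolic and the components $f^k(U),f^k(V)$ are fixed. By Lemma 5(a) and conditions (2) and (3), we obtain:

**(A)** *The map $f^k$ is conformal near $a$. It carries the germs of $U$ and $V$ at $a$ onto the germs of the two immediate basins at $p$.*

In particular, no point lies on the boundary of three components. By Lemma 5(c), the orbits of the critical points in $J$ miss the boundaries of all components. Therefore:

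**(B)** *The set $\partial U\cap P$ is empty unless $U$ is an immediate basin of a parabolic point $p$, and then it equals $\{p\}$.*

### Step 2. The gap between touching components

Let $U$ and $V$ touch at $a$. Using (A), transport the local inverse of $f$ at $p$ to a germ $F$ at $a$. This germ has multiplicity 3 and preserves the germs of $U$ and $V$. In this step and in Step 4, we use a Möbius coordinate in which
$$a=\infty,\qquad F(z)=z+\frac1{2z}+O(z^{-2}).$$

Since $U$ and $V$ touch only at $\infty$, the set $W=\mathbb C\setminus(U\cup V)$ is a closed topological strip. Choose a homeomorphism
$$\sigma:\Sigma=\{0\le\operatorname{Im}z\le1\}\to W$$
that is conformal in the interior and maps $\mathbb R$ onto $\partial U\cap\mathbb C$.

By (D2), for each $\varepsilon>0$, one of $U,V$ contains the far part of the sector $\varepsilon<\arg z<\pi-\varepsilon$. The other contains the far part of the opposite sector. So $W$ tends to $\infty$ tangentially to the real axis, and it does so in both directions. After replacing the coordinate $z$ by $-z$ if necessary, $\sigma$ maps the right end of $\Sigma$ into $\Delta_+$ and the left end into $\Delta_-$.

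The map $G=\sigma^{-1}\circ F\circ\sigma$ sends $\sigma^{-1}(\Delta_+)$ into itself and preserves both boundary lines. Its iterates tend uniformly to the right end. In the coordinate $e^{-\pi z}$, Schwarz reflection extends $G$ to a real univalent germ that attracts a neighborhood of $0$ uniformly to $0$. Its multiplier is therefore $e^{-\pi\lambda}$ for some $\lambda>0$.

Koenigs' linearization now gives a real function $\kappa$, defined for large real $x$, with
$$\kappa(G(x))=\kappa(x)+\lambda,\qquad\kappa'(x)\to1\quad(x\to+\infty).$$
With $\alpha$ from (D4), define a function $\tau$ on a ray by
$$\tau(\kappa(x))=\alpha(\sigma(x)^2).\tag{6.1}$$
Then
$$\tau(y+\lambda)=\tau(y)+1,\qquad\text{and hence}\qquad\tau(y)=y/\lambda+O(1).\tag{6.2}$$

Since $\alpha(w)\sim w$ as $\operatorname{Re}w\to\infty$, we get $\sigma(x)\sim\sqrt{x/\lambda}$. The same argument applies at the left end. Thus there are constants $c_\pm>0$ such that
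$$\sigma(x)\sim\sigma_0(x)\quad(|x|\to\infty),\qquad\text{where }\sigma_0(x)=\pm c_\pm\sqrt{|x|}\ \text{ for }\pm x\ge0.\tag{6.3}$$

### Step 3. Every component is a quasidisk

We return to the coordinate of §5. For every component $U$, the map $f:\partial U\to\partial f(U)$ is a locally bi-Lipschitz covering. By (Q2), it is therefore enough to treat a fixed component $U$.

Put $\gamma=\partial U$, and consider only arcs $I\subset\gamma$ with $\operatorname{diam}I\le\frac12\operatorname{diam}\gamma$. By (Q2), it suffices to bound
$$q(I)=\frac{\operatorname{diam}I}{|x-y|},\qquad\text{where $x,y$ are the endpoints of $I$.}$$

Call $I$ *short* if $\operatorname{diam}I\le\varepsilon\operatorname{dist}(I,P)$. Here $\varepsilon\le\frac12$ is fixed so small that $f$ is uniformly bi-Lipschitz on short arcs and maps them to arcs of diameter at most $\frac12\operatorname{diam}\gamma$.

Suppose the arcs $I_j=f^j(I)$ are short for $0\le j\le n$. The disk $B=B(f^n(x),2\operatorname{diam}I_n)$ misses $P$, so a univalent branch $h$ of $f^{-n}$ on $B$ maps $I_n$ onto $I$. Koebe's theorem and the choice of $\varepsilon$ give
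$$q(I)\asymp q(I_n)\asymp q(I_{n+1}),\qquad h(B)\supset B(x,c\operatorname{diam}I),$$
with constants independent of $n$ and $I$. If every $I_n$ were short, the iterates of $f$ would be uniformly bounded near $x\in J$, which is impossible. So it suffices to bound $q$ on arcs that are not short.

Suppose that $q\to\infty$ along a sequence of such arcs $I$. Their endpoints approach each other. Since $\gamma$ is a Jordan curve, it follows that $\operatorname{diam}I\to0$. The arcs are not short, so $\operatorname{dist}(I,P)\to0$ too. By (B), $U$ is an immediate basin of a parabolic point $p$, and the arcs converge to $p$.

Apply (6.3) to the two immediate basins of $p$, and use the parameter $s=1/\sigma_0(x)$. This shows that near $p$ the curve $\gamma$ has a parametrization
$$\beta(s)=p+\xi s+o(s),$$
where $\xi\neq0$ points in a repelling direction. The set $P$ approaches $p$ only along the attracting directions. Hence $\operatorname{dist}(\beta(s),P)\asymp|s|$.

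Write $I=\beta([s,t])$. Since $I$ is not short, $|s|+|t|=O(\operatorname{diam}I)$. It follows that both $\operatorname{diam}I$ and $|\beta(t)-\beta(s)|$ equal $|\xi|(t-s)+o(\operatorname{diam}I)$. Thus $q(I)\to1$, a contradiction.

### Step 4. Two touching components are a qc image of tangent disks

In the setting of Step 2, we show that $\sigma|_{\mathbb R}$ satisfies (2.1).

By Step 3, $\partial U$ admits a qc reflection. This extends $\sigma$ to a qc embedding of $\{|\operatorname{Im}z|<1\}$. So $\sigma$ is quasisymmetric on compact real intervals, and by (6.1) so is $\tau$. Fix a large number $X$.

*Case 1: $[x-t,x+t]$ meets $[-X,X]$.* For bounded $t$, use quasisymmetry on a compact interval. For large $t$ we have $|x|\le2t$, and (6.3) gives $\sigma=\sigma_0+o(\sqrt t)$ uniformly on $[-3t,3t]$. Both increments $|\sigma_0(x\pm t)-\sigma_0(x)|$ are comparable to $\sqrt t$. So the same holds for $\sigma$.

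*Case 2: $x-t>X$.* There is a constant $H$ such that
$$|y-y_1|\le2|y-y_2|\quad\Longrightarrow\quad|\tau(y)-\tau(y_1)|\le H|\tau(y)-\tau(y_2)|.$$
If $|y-y_2|$ exceeds a suitable constant, this follows from the estimate in (6.2). Otherwise, the periodicity in (6.2) moves the three points into a fixed compact interval, where $\tau$ is quasisymmetric.

Since $\kappa'\to1$ and $\alpha$ is bi-Lipschitz, (6.1) now gives
$$|\sigma(x+t)^2-\sigma(x)^2|\asymp|\sigma(x-t)^2-\sigma(x)^2|.$$
By (6.3), both factors $|\sigma(x\pm t)+\sigma(x)|$ are comparable to $\sqrt x$. Dividing by them gives (2.1).

*Case 3: $x+t<-X$.* This is Case 2 at the left end.

Now let $\Theta$ be a qc homeomorphism of $\mathbb C$ with $\Theta(U)=\mathbb H^-$. By (Q1), the increasing homeomorphism $\Theta\circ\sigma$ of $\mathbb R$ also satisfies (2.1). By (Q3), $\sigma|_{\mathbb R}$ therefore extends to a qc map $\mathbb H^-\to U$.

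Exchanging the roles of $U$ and $V$, we also extend $\sigma|_{\mathbb R+i}$ to a qc map $\{\operatorname{Im}z>1\}\to V$. The result is a qc homeomorphism of the sphere that sends two disks, tangent at $\infty$, onto $U$ and $V$.

### Step 5. Uniform bounds

Let $n(V)$ denote the preperiod of a component $V$. By (D1) and (B), only finitely many components have closures that meet $P$. Fix $N$ larger than all their preperiods.

There are finitely many ordered pairs $(U_0,V_0)$ of components with preperiods at most $N$. By Steps 3 and 4 and Lemma 4(b), we can fix a chart $\theta$ for each of these pairs. When $U_0=V_0$, we take a chart for $(\emptyset,V_0)$ instead. When $n(V_0)=N$, we choose $\theta(\mathbb D)$ disjoint from $P$. Let $K_0$ bound the dilatations of these finitely many charts.

Let $V$ be any component, and let $U$ be a component with $n(U)\le n(V)$, possibly $V$ itself. Put
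$$m=\max(0,n(V)-N),\qquad U_0=f^m(U),\qquad V_0=f^m(V),$$
and let $\theta$ be the chart fixed for $(U_0,V_0)$. If $m>0$, then $\theta(\mathbb D)$ misses $P$. So in every case there is a univalent branch $h$ of $f^{-m}$ on $\theta(\mathbb D)$ with $h(V_0)=V$.

The map $\psi=h\circ\theta$ is a $K_0$-chart for $(\emptyset,V)$. By Lemma 4(a), all components are therefore quasidisks with a uniform constant.

If $U\ne V$, then $\psi$ is also a chart for $(U,V)$. Indeed, $\psi^{-1}(U)\subset\theta^{-1}(U_0)$, and there are three possibilities for the latter set.

- It is empty. Then so is $\psi^{-1}(U)$.
- It is $D_*$, which happens when $U_0=V_0$. Then $\psi^{-1}(U)$ is empty, because $\psi(D_*)=V$.
- It is the lower half-disk. Then its image under $\psi$ is a connected subset of the Fatou set, so this image either lies in $U$ or misses $U$.

By Lemma 4(a), any two distinct components form a $K$-pair, with $K$ depending only on $f$. Theorem 2 now provides the map $g$. This completes the proof of Theorem 1. ∎
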